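\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\def\R{\mathbb R}
\def\Rinfty{{\mathbb R}^\infty}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\title{A short proof that the infinite real Grassmannian\\ has no tame triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Anderson and Davis proved that for $k\geq 3$ no triangulation of the infinite
real Grassmannian $G(k,\Rinfty)$ refines the matroid stratification. We give a
short proof, using one explicit family of matrices and one quadratic equation
in their minors.
\end{abstract}

Write $G(k,\R^n)$ for the space of $k$-dimensional subspaces of $\R^n$. The
coordinate inclusions $\R^n\subset\R^{n+1}$ have colimit $\Rinfty$, and
$G(k,\Rinfty)$ is the colimit of the compact spaces $G(k,\R^n)$. The
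\textbf{support} of a vector is the set of positions of its nonzero
coordinates. Anderson and Davis \cite{AD} studied the triangulations that
respect supports.

\begin{defn}
Call a triangulation of $G(k,\R^n)$ or of $G(k,\Rinfty)$ \textbf{tame} if,
whenever $V$ and $W$ lie in the same open simplex, every vector of $V$ has the
same support as some vector of $W$.
\end{defn}

Each finite Grassmannian has a tame triangulation, by the triangulation theorem
for semialgebraic sets. Anderson and Davis showed that this fails in the limit.

\begin{main}[\cite{AD}]
The Grassmannian $G(3,\Rinfty)$ admits no tame triangulation.
\end{main}

The same is true for every $k\geq3$. The purpose of this note is to give a
simpler proof.

Section~\ref{matroid} restates tameness in terms of matroids and compares the
argument with earlier work. Section~\ref{proof} contains the whole proof of the
main theorem and can be read on its own. Section~\ref{generalize} extends it to
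all $k\geq 3$ and to the more general subdivisions and stratifications of
\cite{AD}. Section~\ref{context} draws a consequence for finite Grassmannians.

\section{Matroid stratifications}\label{matroid}

The family of supports of the vectors in a $k$-plane is one way to record the
\emph{matroid} of that plane. Recording the signs of the coordinates as well
gives its \emph{oriented matroid}; see \cite{BLSWZ}.

\begin{defn}
A \textbf{matroid stratum} is the set of all $k$-planes having a given family
of supports.
\end{defn}

Thus a triangulation is tame exactly when each open simplex lies in a single
stratum. The strata were studied by Gelfand, Goresky, MacPherson and Serganova
\cite{GGMS}, who found that the closure of a stratum need not be a union of
strata. Their complexity comes from the fact that incidences of points and
lines can encode arithmetic. This idea is due to von Staudt \cite{vS} and
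underlies Mn\"ev's universality theorem \cite{Mn}. We need only its simplest
case, the repeated addition of a unit length.

The only earlier proof of the main theorem known to us is that of \cite{AD},
and we keep its plan: find infinitely many strata whose closures are told apart
by a cross-ratio inside one compact Grassmannian. Our zigzag of points also
occurs there, in other projective coordinates, as does the device of shrinking
auxiliary vectors to zero.

The difference lies in the passage to the limit. Anderson and Davis project the
zigzag to a transversal line and then flatten the figure by closing an angle,
arriving in one oriented matroid stratum of $G(3,\R^8)$. Their main work is to
follow a cross-ratio through this collapse, by constructing normalized
sequences of realizations. We read the cross-ratio on the zigzag itself and
hold fixed the five vectors that define it. Its value is expressed by a
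polynomial equation, which passes to closures automatically. The transversal,
the collapse, the normalized sequences and the oriented matroids are then all
unnecessary.

\section{Proof of the Main Theorem}\label{proof}

We use two standard properties of a triangulation.
\begin{itemize}
\item[(T1)] A compact set meets only finitely many open simplices
\cite[Proposition A.1]{Ha}.
\item[(T2)] The closure of an open simplex is a union of open simplices.
\end{itemize}
Represent a $3$-plane $W$ as the row space of a matrix with three rows, and let
$\Delta_I$ be the minor on a triple $I$ of columns. Then $\Delta_I=0$ if and
only if some nonzero vector of $W$ vanishes on $I$. So in a tame triangulation,
planes in the same open simplex have the same vanishing minors.

Fix an integer $m\geq2$ and consider the column vectors
\begin{gather*}
p=(1,0,0),\qquad q=(0,1,0),\qquad r=(1,1,0),\\
a_i=(i,0,1)\quad(0\leq i\leq m),\qquad b_i=(i,1,1)\quad(1\leq i\leq m),
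\end{gather*}
shown in Figure~\ref{zigzag}. For $0\leq t\leq1$, let $V_m(t)$ be the row space
of the $3\times(2m+4)$ matrix
$$
X_m(t)=(\,p,\ q,\ a_0,\ a_1,\ a_m \mid
tr,\ ta_2,\dots,ta_{m-1},\ tb_1,\dots,tb_m\,).
$$
The first three columns form the identity matrix, so $V_m(t)$ is a continuous
path in $G(3,\R^{2m+4})$. The same minors vanish for all $t>0$, and $V_m(0)$
lies in $G(3,\R^5)$.

\begin{figure}[ht]
\centering
\setlength{\unitlength}{1.3cm}
\begin{picture}(5,1.9)(-0.5,-0.45)
\put(-0.4,0){\line(1,0){4.8}}
\put(-0.4,1){\line(1,0){4.8}}
\multiput(0,0)(1,0){4}{\line(1,1){1}}
\multiput(1,0)(1,0){4}{\line(0,1){1}}
\multiput(0,0)(1,0){5}{\circle*{0.09}}
\multiput(1,1)(1,0){4}{\circle*{0.09}}
\put(-0.1,-0.32){$a_0$}\put(0.9,-0.32){$a_1$}\put(1.9,-0.32){$a_2$}
\put(2.9,-0.32){$a_3$}\put(3.9,-0.32){$a_4$}
\put(0.9,1.15){$b_1$}\put(1.9,1.15){$b_2$}
\put(2.9,1.15){$b_3$}\put(3.9,1.15){$b_4$}
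\end{picture}
\caption{The case $m=4$, drawn in the plane $z=1$. The vectors $p$, $q$, $r$
are the horizontal, vertical and diagonal directions.\label{zigzag}}
\end{figure}

Let $Z_m\subset G(3,\Rinfty)$ be the closed set defined by the homogeneous
equation
\begin{equation}\label{quadric}
\Delta_{124}\,\Delta_{235}=m\,\Delta_{125}\,\Delta_{234}.
\end{equation}
On $X_\ell(0)$ the left side equals $\ell$ and the right side equals $m$. Hence
\begin{equation}\label{separate}
V_\ell(0)\in Z_m\quad\text{if and only if}\quad \ell=m.
\end{equation}

The following lemma says that the incidences in Figure~\ref{zigzag} force all
the teeth of the zigzag to have the same width.

\begin{lemma}\label{teeth}
If a $3\times(2m+4)$ matrix $Y$ has the same vanishing $3\times 3$ minors as
$X_m(1)$, then its minors satisfy \eqref{quadric}.
\end{lemma}

\begin{proof}
Name the columns of $Y$ by priming those of $X_m(1)$. Neither the hypothesis
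nor \eqref{quadric} is affected by invertible row operations or by multiplying
a column by a nonzero scalar. So we may assume that $(p',q',a_0')$ is the
identity matrix. Every entry of $Y$ is now a $3\times3$ minor up to sign, so
$Y$ has its zeros in the same places as $X_m(1)$. After rescaling columns,
$$
r'=(c,1,0),\qquad a_i'=(s_i,0,1),\qquad b_i'=(x_i,y_i,1),
$$
with $s_0=0$. For $1\leq i\leq m$, the triples $(q,a_i,b_i)$, $(p,b_1,b_i)$ and
$(r,a_{i-1},b_i)$ are linearly dependent. Hence so are the primed triples,
which says respectively that
$$
x_i=s_i,\qquad y_i=y_1,\qquad x_i-s_{i-1}=cy_i.
$$
Thus $s_i-s_{i-1}=cy_1$ for each $i$, and $s_m=ms_1$. This is \eqref{quadric},
because $\Delta_{124}=\Delta_{125}=1$, $\Delta_{235}=s_m$ and
$\Delta_{234}=s_1$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
Suppose a tame triangulation is given, and let $\sigma_m$ be the open simplex
containing $V_m(0)$. The path $V_m([0,1])$ is compact, so by (T1) some open
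simplex $\tau$ contains $V_m(1/j)$ for infinitely many positive integers $j$.
Then $V_m(0)\in\overline\tau$, and (T2) gives $\sigma_m\subset\overline\tau$.
Tameness and Lemma~\ref{teeth} give $\tau\subset Z_m$. Since $Z_m$ is closed,
$$
\sigma_m\subset\overline\tau\subset Z_m.
$$
By \eqref{separate}, the simplices $\sigma_2,\sigma_3,\dots$ are therefore
distinct. All of them meet the compact set $G(3,\R^5)$, contradicting (T1).
\end{proof}

\section{Generalizations}\label{generalize}

Anderson and Davis also prove their theorem for a wider class of subdivisions
and stratifications. We recall their definitions and check that the argument
above covers this case.

\begin{defn}
Let $P$ be a partition of a space. A \textbf{weak subdivision} of $P$ is a
partition into connected sets, each contained in a member of $P$, that
satisfies (T1) and (T2) with its members in place of the open simplices.
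\end{defn}

Let $A_1\subseteq A_2\subseteq\cdots$ be finite subsets of $\Rinfty$ whose
union $A$ spans $\Rinfty$, and suppose that the first $i$ coordinates vanish on
$A_{i+1}-A_i$ for each $i$. Two $k$-planes lie in the same \textbf{generalized
matroid stratum} if their vectors $v$ give the same family of sets
$\{u\in A:\langle v,u\rangle\neq0\}$. They lie in the same \textbf{generalized
oriented matroid stratum} if they give the same family of functions
$u\mapsto\operatorname{sign}\langle v,u\rangle$ on $A$. Taking
$A_i=\{e_1,\dots,e_i\}$, the first $i$ standard basis vectors, recovers the
usual strata. So the next theorem includes the nonexistence of tame
triangulations for all $k\geq3$.

\begin{theorem}[\cite{AD}]
For $k\geq3$, no generalized matroid stratification of $G(k,\Rinfty)$, oriented
or not, has a weak subdivision.
\end{theorem}

\begin{proof}
The oriented stratification refines the unoriented one, so it is enough to
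treat the latter.

The set $A$ contains an infinite sequence of nonzero orthogonal vectors: if
those chosen so far lie in $\R^n$, choose the next from $A-A_n$. Rescaling
elements of $A$ does not change the strata, so assume the sequence is
orthonormal, and name its terms $c_1,\dots,c_{k-3},u_1,u_2,\dots$. Let $C$ be
the span of the $c_i$, let $J$ be the linear map with $Je_i=u_i$, and put
$$
\widetilde V_m(t)=C\oplus JV_m(t).
$$
The planes $\widetilde V_m(0)$ all lie in the compact Grassmannian of
$k$-planes in $C\oplus J\R^5$.

Given a $k$-plane $W$ with a basis, form the matrix with $k$ rows whose entries
are the inner products of the basis vectors with
$c_1,\dots,c_{k-3},u_1,u_2,\dots$. For a triple $I$, let $\widetilde\Delta_I$
be its minor on the columns $c_1,\dots,c_{k-3}$ and $u_i$, $i\in I$.
Equation~\eqref{quadric} in these minors defines a closed set $\widetilde Z_m$.
In the evident basis of $\widetilde V_m(t)$, the $\widetilde\Delta_I$ are the
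minors of $X_m(t)$. Hence $\widetilde V_\ell(0)\in\widetilde Z_m$ if and only
if $\ell=m$.

The minor $\widetilde\Delta_I$ vanishes exactly when some nonzero vector of $W$
is orthogonal to the $k$ corresponding elements of $A$. Since $A$ spans, this
depends only on the stratum of $W$. Now let $W$ share a stratum with
$\widetilde V_m(t)$ for some $t>0$. Then $\widetilde\Delta_{123}\neq0$ at $W$,
so in a suitable basis the matrix of $W$ has the block form
$$
\begin{pmatrix}\mathrm{Id}_{k-3}&*\\0&Y\end{pmatrix}.
$$
The $\widetilde\Delta_I$ are the minors of $Y$, and they vanish exactly when
those of $X_m(1)$ do. Lemma~\ref{teeth}, applied to the first $2m+4$ columns of
$Y$, gives $W\in\widetilde Z_m$.

Thus any member of a weak subdivision that contains some $\widetilde V_m(t)$
with $t>0$ lies in $\widetilde Z_m$. The proof of the main theorem now applies
with $\widetilde V_m$ and $\widetilde Z_m$ in place of $V_m$ and $Z_m$. It
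shows that the planes $\widetilde V_m(0)$ lie in distinct members,
contradicting (T1).
\end{proof}

\section{Tame triangulations of finite Grassmannians}\label{context}

Tame triangulations matter in the theory of matroid bundles. They are used in
\cite{Z2} to map $G(k,\R^n)$ to the order complex of the MacPhersonian, the
poset of rank $k$ oriented matroids on $n$ elements. To pass to the limit one
would like these triangulations to stabilize on each finite Grassmannian as $n$
grows. Our proof shows that they already fail to do so on $G(3,\R^5)$, and
gives a rate.

\begin{theorem}
For $n\geq8$, every tame triangulation of $G(3,\R^n)$ has at least
$\lfloor n/2\rfloor-3$ open simplices contained in $G(3,\R^5)$.
\end{theorem}

\begin{proof}
For $2\leq m\leq\lfloor n/2\rfloor-2$, the path $V_m$ lies in $G(3,\R^n)$. As
in Section~\ref{proof}, the open simplices $\sigma_m$ containing the planes
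$V_m(0)$ are distinct. They lie in $G(3,\R^5)$ because that space is a union of
matroid strata.
\end{proof}

Rank two behaves differently: Abawonse \cite{Ab} shows that the oriented
matroid strata of $G(2,\R^n)$ themselves form a regular cell decomposition.

\end{document}
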